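# A pathwise proof of the stochastic Rosseland limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, De Moor and Vovelle proved that a nonlinear radiative transfer equation with a fast Markovian potential converges to a stochastic Rosseland equation. We give a short proof in which the kinetic equation is treated deterministically. Two energy identities show that the densities are compact whenever the time integral of the potential converges. The only probabilistic estimates needed before the limit concern that integral. We use no perturbed test functions of the solution, no velocity averaging lemma and no martingale problem. The non-degeneracy assumption on the velocities turns out to be unnecessary.

## 1. The theorem

### 1.1 Setting

Let $(V,\mu)$ be a measure space and write $\bar f=\int_V f\,d\mu$. On $[0,T]\times\mathbb T^N\times V$, for $0<\varepsilon\le1$, consider
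$$
\partial_t f^\varepsilon+\frac1\varepsilon a(v)\cdot\nabla f^\varepsilon=\frac{\sigma(\rho^\varepsilon)}{\varepsilon^2}(\rho^\varepsilon F-f^\varepsilon)+\frac1\varepsilon m^\varepsilon f^\varepsilon,\qquad \rho^\varepsilon=\overline{f^\varepsilon},\quad m^\varepsilon_t=m_{t/\varepsilon^2}. \tag{1}
$$
Subscripts denote time. We assume:

- $F=F(v)>0$ and $\bar F=1$;
- $a:V\to\mathbb R^N$ is bounded, $\overline{aF}=0$, and $K=\overline{a\otimes a\,F}$ is positive definite;
- $\sigma$ is continuous and $0<\sigma_*\le\sigma\le\sigma^*$.

For functions of $x$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L^2(\mathbb T^N)$ norm and pairing. For functions of $(x,v)$, $\|\cdot\|$ is the norm of $L^2_{F^{-1}}=L^2(F^{-1}dx\,d\mu)$.

Fix an even integer $p>\max(N,2)$ and put $B=W^{1,p}(\mathbb T^N)$. We assume that $m$ is part of a stationary pair $(m_t,\chi_t)$ of $B$-valued processes, progressively measurable for a filtration $(\mathcal F_t)$, such that:

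- **(N1)** $\|m_t\|_{W^{1,\infty}}\le C_*$ and $\|\chi_t\|_{W^{1,\infty}}\le C_*$;
- **(N2)** $\chi_t+\int_0^t m_r\,dr$ is a martingale;
- **(N3)** for every smooth $\xi$, the average $t^{-1}\int_0^t\langle m_r,\xi\rangle\langle\chi_r,\xi\rangle\,dr$ converges in $L^1(\Omega)$ to its expectation as $t\to\infty$.

Let $Q$ be the integral operator with kernel $k$, where
$$
k(x,y)=\mathbb E\big[m_0(x)\chi_0(y)+\chi_0(x)m_0(y)\big],\qquad H(x)=\tfrac12k(x,x).
$$
Note that $H\in W^{1,\infty}$. Put $G(u)=\int_0^u\sigma(y)^{-1}dy$ and $\Delta_K=\operatorname{div}K\nabla$, so that $\Delta_KG(\rho)=\operatorname{div}(\sigma(\rho)^{-1}K\nabla\rho)$. The limit equation is
$$
d\rho=\Delta_KG(\rho)\,dt+H\rho\,dt+\rho\,dw,\qquad \rho(0)=\rho_0, \tag{2}
$$
where $w=Q^{1/2}W$ is a $Q$-Wiener process. The last two terms together are the Stratonovich differential $\rho\circ dw$.

Fix $\eta>0$ and let
$$
X=C([0,T];H^{-\eta})\cap L^2(0,T;L^2).
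$$
A solution of (2) is an adapted process with paths in $X$ that satisfies (2) when tested against smooth functions of $x$.

**Theorem.** *Let $(f_0^\varepsilon)$ be bounded in $L^2_{F^{-1}}$, with $\overline{f^\varepsilon_0}\to\rho_0$ in $L^2$. Let $f^\varepsilon$ be mild solutions of (1) with these data, adapted to $\mathcal F^\varepsilon_t=\mathcal F_{t/\varepsilon^2}$, with paths in $C([0,T];L^2_{F^{-1}})$. Put*
$$
w^\varepsilon_t=\frac1\varepsilon\int_0^t m_r^\varepsilon\,dr .
$$
*Then (2) has a solution $\rho$, unique pathwise and in law, and $(w^\varepsilon,\rho^\varepsilon)$ converges in law to $(w,\rho)$ in $C([0,T];B)\times X$.*

The theorem applies to any such family of solutions. We use neither uniqueness nor further regularity at fixed $\varepsilon$.

### 1.2 This contains the main theorem of [1]

In [1], $m$ is a centred, stationary, ergodic Markov process with generator $M$. It is assumed there that both $n$ and
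$$
M^{-1}I(n)=-\int_0^\infty\mathbb E[m_t\mid m_0=n]\,dt
$$
are bounded in $W^{1,\infty}$ as $n$ ranges over the state space. It is also assumed that $M\langle M^{-1}I(\cdot),\xi\rangle=\langle\cdot,\xi\rangle$.

Take $\chi_t=-M^{-1}I(m_t)$. Then (N1) is the assumed bound, (N2) is Dynkin's formula, and (N3) is the ergodic theorem. Alternatively, [1] assumes a bounded solution of the Poisson equation for $n\mapsto\langle n,\xi\rangle\langle M^{-1}I(n),\xi\rangle$, which makes the variance of the average in (N3) $O(1/t)$.

Our kernel is then $k(x,y)=\int_{\mathbb R}\mathbb E[m_0(y)m_t(x)]\,dt$, as in [1], and $H=-\int nM^{-1}I(n)\,d\nu(n)$, where $\nu$ is the law of $m_0$. The minus sign is missing from the displayed definition of $H$ in the arXiv version of [1]. This is a misprint: the limit generator and the Stratonovich equation given there both agree with (2).

### 1.3 Previous work and what is new

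Debussche and Vovelle [2] treated constant $\sigma$ by the perturbed test function method of Papanicolaou, Stroock and Varadhan. The nonlinear theorem is due to Debussche, De Moor and Vovelle [1], and theirs is the only proof of it that I know. It uses:

- the generator of the infinite-dimensional process $(f^\varepsilon,m^\varepsilon)$;
- perturbed test functions three times: for moment bounds, for time regularity and, with two correctors, for the limit;
- a velocity averaging lemma;
- a limiting martingale problem and the martingale representation theorem.

Rakotonirina-Ricquebourg [3] extended the linear result to unbounded noise of class $C^{2\lfloor N/2\rfloor+4}$. That paper already works with $w^\varepsilon$, and bounds the energy until $\|w^\varepsilon\|_{C^1}$ becomes large. It still relies on perturbed test functions and, for strong convergence, on an averaging lemma. So does the related linear work [4].

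The present proof uses none of the four items above. Its main new step is Lemma 2, a deterministic energy bound that needs only the modulus of continuity of $w^\varepsilon$ in $W^{1,p}$. The choice of norm matters. For merely Lipschitz noise, a $C^1$ bound on $w^\varepsilon$ is not available, whereas $W^{1,p}$ bounds follow from a scalar moment computation. The estimate that makes this possible, Lemma 1, also replaces the averaging lemma. No moment of the kinetic solution is ever estimated.

The proof also removes several hypotheses of [1]:

- the non-degeneracy condition on $a$, so that discrete velocities are allowed;
- the Lipschitz continuity of $\sigma$ and the boundedness of $F$;
- the Markov property and the bounds on second-order Poisson equations.

We include a proof of uniqueness for (2), which [1] states without proof. Our method does use that the noise term is linear in $f^\varepsilon$, as it is in the theorem of [1].

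Several ideas are borrowed. The factor $e^{-w}$ is the Doss–Sussmann transformation, used for porous media equations by Barbu and Röckner and by Gess [5]. The multiplier in Lemma 1 is a scaled form of the hypocoercivity functional of Dolbeault, Mouhot and Schmeiser [6]. Deriving compactness from the moment equations is familiar from div–curl arguments in deterministic diffusion limits, such as [7]. Condition (N2) is Gordin's martingale decomposition, and Lemma 6 is the classical $H^{-1}$ monotonicity argument.

Beyond textbook facts (Sobolev, Ascoli, Mercer, Kolmogorov's criterion, Prokhorov, Skorokhod, Itô's formula), we cite one result, which [1] also uses. It is the Yamada–Watanabe theorem: for a stochastic equation driven by a Wiener process, with Polish path spaces, weak existence and pathwise uniqueness imply strong existence and uniqueness of the joint law of noise and solution [8, Theorem 1.5, Lemmas 2.4 and 2.10].

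## 2. The kinetic equation, path by path

There is no probability in this section. Constants $C$ do not depend on $\varepsilon$ or on the solution. By the inequalities of Sobolev and Hölder, and by duality for $H^{-1}$,
$$
\|z\|_\infty\le C\|z\|_B,\qquad \|\psi\nabla z\|\le C\|z\|_B\|\psi\|_{H^1},\qquad \|z\psi\|_{H^{\pm1}}\le C\|z\|_B\|\psi\|_{H^{\pm1}}. \tag{3}
$$
Also $B$ is an algebra, so $z\mapsto e^z$ is Lipschitz on bounded subsets of $B$.

Let $n:[0,T]\to B$ be any measurable function with $\|n_t\|_{W^{1,\infty}}\le C_*$. Let $f\in C([0,T];L^2_{F^{-1}})$ be a mild solution of (1) with $n$ in place of $m^\varepsilon$ and with datum $f^\varepsilon_0$. Put $w_t=\varepsilon^{-1}\int_0^tn_r\,dr$ and $\rho=\bar f$. We call such a $(w,\rho)$ an *$\varepsilon$-pair*.

Write
$$
f=\rho F+\varepsilon g,\qquad j=\overline{ag},\qquad P=\overline{a\otimes a\,g}.
$$
Then $\bar g=0$, $\|f\|^2=\|\rho\|^2+\varepsilon^2\|g\|^2$, and $\|j\|+\|P\|\le C\|g\|$. Integrating (1) in $v$ against $1$ and against $\varepsilon a$ gives, in distributions,
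$$
\partial_t\rho+\operatorname{div}j=\varepsilon^{-1}n\rho, \tag{4}
$$
$$
\varepsilon^2\partial_tj+K\nabla\rho+\varepsilon\operatorname{div}P=(\varepsilon n-\sigma(\rho))\,j. \tag{5}
$$
For $0\le s\le t\le T$, define the finite quantity
$$
\mathcal E(s,t)=\sup_{s\le r\le t}\|f_r\|^2+\int_s^t\|g_r\|^2\,dr .
$$

The first lemma says that $\rho$ is within $O(\varepsilon)$ of a function controlled in $H^1$.

**Lemma 1.** *Let $R=(1-\varepsilon^2\Delta)^{-1}$ and $\psi=R\rho$. Then*
$$
\int_s^t\Big(\|\psi\|_{H^1}^2+\varepsilon^{-2}\|\rho-\psi\|^2\Big)dr\le C\,\mathcal E(s,t).
$$

*Proof.* The Fourier multipliers $R$, $\varepsilon\nabla R$ and $\varepsilon^2\nabla^2R$ are bounded on $L^2$, uniformly in $\varepsilon$. Since $\rho=\psi-\varepsilon^2\Delta\psi$, we have
$$
D:=\|\nabla\psi\|^2+\varepsilon^2\|\nabla^2\psi\|^2=\|\nabla\psi\|^2+\varepsilon^{-2}\|\rho-\psi\|^2,\qquad \langle K\nabla\rho,\nabla\psi\rangle\ge\kappa D,
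$$
where $\kappa>0$ is the least eigenvalue of $K$. Test (5) with $\nabla\psi$ and use (4) for $\partial_t\psi$:
$$
\begin{aligned}
\frac{d}{dr}\langle\varepsilon j,\varepsilon\nabla\psi\rangle+\langle K\nabla\rho,\nabla\psi\rangle
={}&\langle(\varepsilon n-\sigma(\rho))j,\nabla\psi\rangle+\langle P,\varepsilon\nabla^2\psi\rangle\\
&+\langle j,\ \varepsilon\nabla R(n\rho)-\varepsilon^2\nabla R\operatorname{div}j\rangle .
\end{aligned}
$$
The time-integrated identity holds for each Fourier mode. It can be summed over the modes because $\rho,j,P\in C([0,T];L^2)$ and $\psi\in C([0,T];H^2)$.

The right side is at most
$$
C\|g\|\big(D^{1/2}+\|f\|+\|g\|\big)\le\tfrac\kappa2D+C\big(\|f\|^2+\|g\|^2\big).
$$
Moreover $|\langle\varepsilon j,\varepsilon\nabla\psi\rangle|\le C\|f\|^2$ and $\|\psi\|\le\|f\|$. Integrating over $[s,t]$ proves the lemma. ∎

**Lemma 2.** *There is $\delta>0$, independent of $\varepsilon$ and of the pair, such that $\mathcal E(s,t)\le C\|f_s\|^2$ whenever*
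$$
t-s\le\delta\qquad\text{and}\qquad\sup_{s\le r\le t}\|w_r-w_s\|_B\le\delta .
$$

*Proof.* Let $\delta\le1$; the constants below do not depend on $\delta$. On $[s,t]$ put $z_r=w_r-w_s$. Then
$$
\|z\|_B\le\delta,\qquad \|z\|_\infty\le C,\qquad \varepsilon\|\nabla z\|_\infty\le C\delta. \tag{6}
$$
The last bound holds because $\varepsilon\nabla z_r=\int_s^r\nabla n$.

By Duhamel's formula, $f$ is absolutely continuous along almost every line $r\mapsto(r,x+ra(v)/\varepsilon,v)$. For fixed $\varepsilon$, $z$ is Lipschitz in $(r,x)$. So along these lines $h=e^{-z}f$ satisfies
$$
(\partial_r+\varepsilon^{-1}a\cdot\nabla)h=-\varepsilon^{-1}e^{-z}\big(\sigma(\rho)g+f\,a\cdot\nabla z\big).
$$
Multiply by $h/F$ and integrate. Since $\bar g=0$ and $\overline{aF}=0$,
$$
\overline{gf/F}=\varepsilon\,\overline{g^2/F},\qquad \overline{af^2/F}=2\varepsilon\rho j+\varepsilon^2\,\overline{ag^2/F}.
$$
The factor $\varepsilon^{-1}$ therefore cancels, and we obtain
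$$
\frac12\frac d{dr}\|e^{-z}f\|^2+\|\sigma(\rho)^{1/2}e^{-z}g\|^2=-\int_{\mathbb T^N} e^{-2z}\,\nabla z\cdot\Big(2\rho j+\varepsilon\,\overline{ag^2/F}\Big)dx. \tag{7}
$$
By (6), the right side is at most $C\|\rho\nabla z\|\,\|g\|+C\delta\|g\|^2$. Splitting $\rho=\psi+(\rho-\psi)$ and using (3) and (6) gives
$$
\|\rho\nabla z\|\le\|\psi\nabla z\|+\|\nabla z\|_\infty\|\rho-\psi\|\le C\delta\big(\|\psi\|_{H^1}+\varepsilon^{-1}\|\rho-\psi\|\big).
$$
Now integrate (7) from $s$ and apply Lemma 1. As $e^{-z}$ and $\sigma$ are bounded above and below by positive constants,
$$
\mathcal E(s,t)\le C\|f_s\|^2+C\delta\,\mathcal E(s,t).
$$
Choose $\delta$ so that $C\delta\le\frac12$. ∎

**Proposition 3.** *Let $\varepsilon\to0$ along a sequence, and let $(w^\varepsilon,\rho^\varepsilon)$ be $\varepsilon$-pairs with $w^\varepsilon\to w$ in $C([0,T];B)$. Then a subsequence of $\rho^\varepsilon$ converges in $X$ to some $\rho$ satisfying*
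$$
\rho\in L^2(0,T;H^1),\qquad e^{-w_t}\rho_t=\rho_0+\int_0^te^{-w_r}\Delta_KG(\rho_r)\,dr\quad\text{in }H^{-1},\quad 0\le t\le T. \tag{8}
$$

*Proof.* *Bounds.* The $w^\varepsilon$ are equicontinuous. So there is one finite partition of $[0,T]$ such that Lemma 2 applies on each of its intervals for every $\varepsilon$. Iterating the lemma bounds $\mathcal E(0,T)$ uniformly in $\varepsilon$. Hence $\rho^\varepsilon$ is bounded in $C_tL^2$, and $j^\varepsilon$ and $P^\varepsilon$ are bounded in $L^2_tL^2$.

*Compactness.* By (3) and (4),
$$
e^{-w^\varepsilon_t}\rho^\varepsilon_t=\rho^\varepsilon_0-\int_0^te^{-w^\varepsilon_r}\operatorname{div}j^\varepsilon_r\,dr\quad\text{in }H^{-1}. \tag{9}
$$
Thus $e^{-w^\varepsilon}\rho^\varepsilon$ is bounded in $C_tL^2$ and in $C^{1/2}_tH^{-1}$. By Ascoli's theorem, a subsequence converges in $C_tH^{-1}$. Multiplying by $e^{w^\varepsilon}$ and using (3), we find that $\rho^\varepsilon$ converges to some $\rho$ in $C_tH^{-1}$. By interpolation with the $L^2$ bound, it converges in $C_tH^{-\eta}$ for every $\eta>0$.

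By Lemma 1, $\psi^\varepsilon-\rho^\varepsilon\to0$ in $L^2_tL^2$ and $\psi^\varepsilon$ is bounded in $L^2_tH^1$. Hence $\rho\in L_t^2H^1$, and
$$
\|\psi^\varepsilon-\rho\|_{L^2_tL^2}^2\le\|\psi^\varepsilon-\rho\|_{L^2_tH^1}\,\|\psi^\varepsilon-\rho\|_{L^2_tH^{-1}}\to0 .
$$
So $\rho^\varepsilon\to\rho$ in $X$.

*The limit.* Along a further subsequence, $j^\varepsilon\rightharpoonup j$ weakly in $L^2_tL^2$. Since $\sigma$ is bounded and continuous, $\sigma(\rho^\varepsilon)\to\sigma(\rho)$ strongly in $L^2_tL^2$. The limit of (5) in distributions is therefore $K\nabla\rho=-\sigma(\rho)j$, that is, $j=-K\nabla G(\rho)$. Passing to the weak limit in (9) gives (8). ∎

## 3. The noise

This section concerns only the random process $w^\varepsilon=\varepsilon^{-1}\int_0^\cdot m^\varepsilon$. The lemma is an invariance principle of classical type, which we prove directly.

**Lemma 4.** *(a) The family $(w^\varepsilon)$ is tight in $C([0,T];B)$.*

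*(b) Let $s\le t$, let $\xi$ be smooth, and let $\Psi^\varepsilon$ be $\mathcal F_s^\varepsilon$-measurable with $|\Psi^\varepsilon|\le1$. Then, as $\varepsilon\to0$,*
$$
\mathbb E\big[\Psi^\varepsilon e^{i\langle w^\varepsilon_t-w^\varepsilon_s,\xi\rangle}\big]-e^{-\frac12(t-s)\langle Q\xi,\xi\rangle}\,\mathbb E\Psi^\varepsilon\longrightarrow0 .
$$

*Proof.* Put $\chi^\varepsilon_t=\chi_{t/\varepsilon^2}$. By (N2),
$$
\mathbb E[w^\varepsilon_t-w^\varepsilon_r\mid\mathcal F^\varepsilon_r]=\varepsilon\,\mathbb E[\chi^\varepsilon_r-\chi^\varepsilon_t\mid\mathcal F^\varepsilon_r]\qquad(r\le t). \tag{10}
$$
For both parts we combine this with Taylor's formula along an absolutely continuous real path $y$ with $y_s=0$:
$$
\phi(y_t)=\phi(0)+\phi'(0)y_t+\int_s^t\phi''(y_r)\,\dot y_r\,(y_t-y_r)\,dr. \tag{11}
$$

(a) Let $J_\tau$ be convolution with a smooth probability density at scale $\tau$, and let $S$ be either $\mathrm{Id}$ or $\mathrm{Id}-J_\tau$. Put $A=\partial^\alpha S$ with $|\alpha|\le1$, and $y_r=A(w^\varepsilon_r-w^\varepsilon_s)$. Apply (11) with $\phi(y)=y^p$, integrate in $x$, and use (10):
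$$
\mathbb E\int y_t^p\,dx=p(p-1)\int_s^t\mathbb E\int y_r^{p-2}\,(Am^\varepsilon_r)\,A(\chi^\varepsilon_r-\chi^\varepsilon_t)\,dx\,dr .
$$
Write $|\cdot|_p$ for the norm of $L^p(\Omega\times\mathbb T^N)$, and let $Y=\sup_{s\le r\le t}|y_r|_p$, which is finite. Use the identity at every endpoint in $[s,t]$. Hölder's inequality, (N1) and stationarity give $Y^p\le C(t-s)Y^{p-2}|Am_0|_p$. Hence
$$
\mathbb E\|S(w_t^\varepsilon-w_s^\varepsilon)\|_B^p\le C(t-s)^{p/2}\big(\mathbb E\|Sm_0\|_B^p\big)^{1/2}.
$$
By Kolmogorov's criterion, for a fixed $\gamma\in(0,\frac12-\frac1p)$,
$$
\mathbb E\|Sw^\varepsilon\|^p_{C^\gamma([0,T];B)}\le C\big(\mathbb E\|Sm_0\|_B^p\big)^{1/2}.
$$
Take $S=\mathrm{Id}$. As $J_\tau$ is compact on $B$, Ascoli's theorem shows that $(J_\tau w^\varepsilon)_\varepsilon$ is tight for each $\tau$. Now take $S=\mathrm{Id}-J_\tau$. The right side tends to $0$ with $\tau$, by dominated convergence. So $(w^\varepsilon)$ is approximated in probability, uniformly in $\varepsilon$, by tight families. It is therefore tight.

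(b) Put
$$
y_r=\langle w^\varepsilon_r-w^\varepsilon_s,\xi\rangle,\qquad b_r=\langle m^\varepsilon_r,\xi\rangle,\qquad c_r=\langle\chi^\varepsilon_r,\xi\rangle,\qquad \lambda=\mathbb E\,b_rc_r=\tfrac12\langle Q\xi,\xi\rangle,
$$
and $\Phi(t)=\mathbb E[\Psi^\varepsilon e^{iy_t}]$. With $\phi(y)=e^{iy}$, (11) and (10) give
$$
\Phi(t)=\mathbb E\Big[\Psi^\varepsilon\Big(1+i\varepsilon(c_s-c_t)+c_t\int_s^te^{iy_r}b_r\,dr-\int_s^te^{iy_r}b_rc_r\,dr\Big)\Big].
$$
The first integral equals $-i\varepsilon(e^{iy_t}-1)$, so it is $O(\varepsilon)$.

In the second integral we may replace $b_rc_r$ by $\lambda$, with an error $o(1)$ in $L^1(\Omega)$. To see this, cut $[s,t]$ into intervals of length $\varepsilon^{3/2}$ and one shorter remainder. On each interval, $y$ varies by $O(\varepsilon^{1/2})$. Each full interval covers $\varepsilon^{-1/2}$ units of fast time. By (N3) and stationarity, the average of $bc-\lambda$ over it tends to $0$ in $L^1(\Omega)$, uniformly over the intervals.

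Thus $\Phi(t)=\mathbb E\Psi^\varepsilon-\lambda\int_s^t\Phi(r)\,dr+o(1)$, uniformly in $t\in[s,T]$. Gronwall's lemma gives (b). ∎

## 4. The limit equation

Lemma 4(b) with $\Psi^\varepsilon=1$ shows that $Q\ge0$. Since $k$ is continuous, Mercer's theorem gives $k(x,y)=\sum_iq_i(x)q_i(y)$ with orthogonal $q_i$. In particular $\sum_iq_i^2=2H$. A $Q$-Wiener process has the form $w=\sum_iq_i\beta^i$ with independent Brownian motions $\beta^i$.

Expanding the norms in Fourier series and using the definition of $k$, then (3) and (N1), we get
$$
\sum_i\|\psi q_i\|_{H^{\pm1}}^2=2\,\mathbb E(\psi m_0,\psi\chi_0)_{H^{\pm1}}\le C\|\psi\|^2_{H^{\pm1}}. \tag{12}
$$
Here $\psi\in H^1$ for the upper sign and $\psi\in L^2$ for the lower sign.

**Lemma 5.** *Let $w$ be a $Q$-Wiener process for some filtration, with paths in $C([0,T];B)$. If $\rho$ is adapted, has paths in $X$ and satisfies (8) almost surely, then it solves (2).*

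*Proof.* Let $\xi$ be smooth. The scalar Itô formula, applied at fixed $x$, gives
$$
d(e^w\xi)=He^w\xi\,dt+\sum_ie^w\xi q_i\,d\beta^i .
$$
By (3) and (12), the integrals converge in $H^1$, so this is an identity of $H^1$-valued processes. By (8), $e^{-w}\rho$ is absolutely continuous in $H^{-1}$. The product rule for $\langle\rho,\xi\rangle=\langle e^{-w}\rho,e^w\xi\rangle$ therefore has no bracket term, and reads
$$
d\langle\rho,\xi\rangle=\langle\Delta_KG(\rho)+H\rho,\xi\rangle\,dt+\sum_i\langle\rho q_i,\xi\rangle\,d\beta^i .
$$
This is (2). ∎

**Lemma 6.** *Pathwise uniqueness holds for (2).*

*Proof.* Let $\rho^1,\rho^2$ be solutions with the same noise and datum. Put $\theta=\rho^1-\rho^2$ and $\zeta=G(\rho^1)-G(\rho^2)$. Then $\zeta\theta\ge\theta^2/\sigma^*$ and $|\zeta|\le|\theta|/\sigma_*$. Give $H^{-1}$ the equivalent scalar product $(u,u')_{-1}=\langle u,(1-\Delta_K)^{-1}u'\rangle$.

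Let $\tau_\ell$ be the first time at which $\int_0^t\|\theta\|^2dr$ reaches $\ell$, or $T$ if there is none. Apply Itô's formula up to $t\wedge\tau_\ell$ to the squared modulus of each Fourier coefficient of $\theta$. Take expectations and sum with the weights defining $\|\cdot\|_{-1}$. Since $\Delta_K(1-\Delta_K)^{-1}=(1-\Delta_K)^{-1}-1$, this gives
$$
\mathbb E\|\theta_{t\wedge\tau_\ell}\|_{-1}^2=\mathbb E\int_0^{t\wedge\tau_\ell}\Big(-2\langle\zeta,\theta\rangle+2(\zeta+H\theta,\theta)_{-1}+\sum_i\|\theta q_i\|_{-1}^2\Big)dr .
$$
The series in the integrand are dominated by $C\|\theta\|^2$. This justifies the summation and bounds both sides by $C\ell$.

By (12), the integrand is at most
$$
-\tfrac{2}{\sigma^*}\|\theta\|^2+C\|\theta\|\,\|\theta\|_{-1}+C\|\theta\|_{-1}^2\le C\|\theta\|_{-1}^2 .
$$
Gronwall's lemma gives $\theta=0$ on $[0,\tau_\ell]$. Let $\ell\to\infty$. ∎

## 5. Proof of the theorem

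Fix a sequence $\varepsilon\to0$. Let $\Gamma_\varepsilon$ be the closure of the set of $\varepsilon$-pairs in the Polish space $C([0,T];B)\times X$. Then $(w^\varepsilon,\rho^\varepsilon)\in\Gamma_\varepsilon$ almost surely. Proposition 3 also holds for points of $\Gamma_\varepsilon$, since each can be replaced by an $\varepsilon$-pair at distance less than $\varepsilon$.

*Tightness.* Let $\alpha>0$. By Lemma 4(a), there is a compact set $\mathcal K\subset C([0,T];B)$ with $\mathbb P(w^\varepsilon\in\mathcal K)>1-\alpha$ for all $\varepsilon$. By inner regularity, there are compact sets $\mathcal C_\varepsilon\subset\Gamma_\varepsilon\cap(\mathcal K\times X)$ with
$$
\mathbb P\big((w^\varepsilon,\rho^\varepsilon)\in\mathcal C_\varepsilon\big)>1-\alpha .
$$
Their union is relatively compact. Indeed, a sequence in the union has either a subsequence in a single $\mathcal C_\varepsilon$, or a subsequence along which $\varepsilon\to0$ and the first components converge in $\mathcal K$. In the second case Proposition 3 applies. So the laws of $(w^\varepsilon,\rho^\varepsilon)$ are tight.

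*Identification.* Let $(w,\rho)$ be the limit in law of a subsequence. By Skorokhod's theorem, there are copies that converge almost surely. The copies still lie in the closed sets $\Gamma_\varepsilon$, so Proposition 3 shows that $(w,\rho)$ satisfies (8) almost surely.

In Lemma 4(b), take for $\Psi^\varepsilon$ a bounded continuous function of the values of $(w^\varepsilon,\rho^\varepsilon)$ in $B\times H^{-\eta}$ at finitely many times in $[0,s]$. In the limit we find that $w_t-w_s$ is centred Gaussian with covariance $(t-s)Q$ and is independent of $(w_r,\rho_r)_{r\le s}$. So $w$ is a $Q$-Wiener process for the filtration generated by $(w,\rho)$. By Lemma 5, $\rho$ solves (2).

*Conclusion.* Equation (2) thus has a weak solution, and pathwise uniqueness holds by Lemma 6. By the Yamada–Watanabe theorem, it has a strong solution and the law of $(w,\rho)$ is unique. All subsequential limits therefore coincide, and $(w^\varepsilon,\rho^\varepsilon)$ converges in law to $(w,\rho)$. In particular, $\rho^\varepsilon\to\rho$ in law in $C([0,T];H^{-\eta})$ and in $L^2(0,T;L^2)$, for all $T>0$ and $\eta>0$. ∎
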